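# A short proof of the functional central limit theorem for the principal eigenvalue of dynamic Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazra, Kriukov and Mandjes proved a functional central limit theorem for the largest eigenvalue of a random graph whose edges switch on and off independently. We give a short proof using only textbook tools. A deterministic inequality, valid for every symmetric matrix, bounds the error in the linear approximation of the eigenvalue by three quantities. Up to exponential factors, all three are martingales or submartingales, so Doob's inequality reduces the problem to elementary estimates at a single time. The method also gives their two companion theorems, one with a smaller error term.

## 1. Results and previous work

### The model

Fix $T>0$, rates $\lambda_{\rm on},\lambda_{\rm off}>0$, and $p(0)\in(0,1)$. Let $a_{ij}=a_{ji}$, for $1\le i\le j\le N$, be independent right-continuous Markov chains on $\{0,1\}$. Each starts from the Bernoulli$(p(0))$ law, jumps from $1$ to $0$ at rate $\lambda_{\rm on}$, and jumps from $0$ to $1$ at rate $\lambda_{\rm off}$. We call $\{i,j\}$ an *edge*, also when $i=j$. Let $\mu_N(t)$ be the largest eigenvalue of $A(t)=(a_{ij}(t))$.

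Put $\gamma=\lambda_{\rm on}+\lambda_{\rm off}$ and $\varrho=\lambda_{\rm off}/\gamma$, and let $(\mathcal F_t)$ be the filtration generated by $A$. The transition probabilities of a two-state chain give

$$
\mathbb E[a_{ij}(t)\mid\mathcal F_s]=\varrho+e^{-\gamma(t-s)}\bigl(a_{ij}(s)-\varrho\bigr),\qquad s\le t. \tag{1}
$$

In particular, $p(t):=\mathbb E a_{ij}(t)$ is continuous and satisfies $p(t)\ge\min\{p(0),\varrho\}>0$. Set

$$
W_{ij}(t)=a_{ij}(t)-p(t),\qquad S(t)=\frac1N\sum_{i,j=1}^N W_{ij}(t),
$$

and define the remainder $R$ by

$$
\mu_N(t)=Np(t)+1-p(t)+S(t)+R(t). \tag{2}
$$

For a process $Y$, write $Y^*=\sup_{t\le T}|Y(t)|$. We use $|x|$ for the Euclidean norm, $\|W\|$ for the operator norm, and $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm. Constants $C$ depend only on $T,\lambda_{\rm on},\lambda_{\rm off},p(0)$ and may change from line to line.

### The results

**Theorem 1.** *As $N\to\infty$,*

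$$
\mu_N-\mathbb E\mu_N\Rightarrow X\quad\text{in the Skorokhod space } D([0,T],\mathbb R),
$$

*where $X$ is the continuous centred Gaussian process with*

$$
\operatorname{Cov}(X(s),X(t))=2p(s)(1-p(s))\,e^{-\gamma(t-s)},\qquad s\le t.
$$

*Moreover, $\mathbb E R^*\le C/\sqrt N$.*

The convergence is the main theorem of Hazra, Kriukov and Mandjes [5, Theorem 3.1], under the same hypotheses. Theorem numbers and comparisons refer to the arXiv version of [5].

The next result is not needed for Theorem 1.

**Theorem 2.**

*(a) For $2\le q\le N$, we have $\mathbb P\bigl(R^*>C\sqrt{q/N}\bigr)\le e^{-q}$.*

*(b) We have $\sup_{t\le T}\bigl|\mathbb E\mu_N(t)-Np(t)-(1-p(t))\bigr|\le C/N$.*

Part (b) is [5, Theorem 3.3]. For $N\ge5$, taking $q=(\log N)^2$ in (a) shows that, with probability at least $1-e^{-(\log N)^2}$,

$$
\sup_{t\le T}|\mu_N(t)-\mathbb E\mu_N(t)-S(t)|\le R^*+\mathbb ER^*\le \frac{C\log N}{\sqrt N}.
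$$

This is [5, Theorem 3.2] with $\log N$ in place of $(\log N)^4$.

### Previous work

At a fixed time, the central limit theorem and the approximation (2) go back to Füredi and Komlós [4]. Janson [8] and Erdős, Knowles, Yau and Yin [3] extended the central limit theorem to sparse graphs. Functional limit theorems for edge and subgraph counts of dynamic graphs appear in [10, 6].

The only earlier proof of the functional theorem for $\mu_N$ that I know is that of [5], which makes the method of [3] uniform in time.

### What is new

The contribution is the proof, together with the sharper remainder bounds. It replaces each main part of the earlier argument.

| Task | In [5] | Here |
|---|---|---|
| Expanding the eigenvalue | A resolvent series on a high-probability event, cut at $\log N$ terms and compared with the root of an auxiliary equation | One inequality valid for every matrix |
| Fixed-time estimates | High-moment bounds from [3] for traces and quadratic forms of growing powers of $W$ | Hoeffding's inequality with a net, and one variance |
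| Uniformity in time | A grid of $e^{c(\log N)^2}$ times and an estimate on the spacing of jumps | Doob's inequality |
| Tightness | Expansion of a mixed fourth moment | One conditional variance |

Two ideas are borrowed. Lemma 3 below is a variant of the Temple–Kato inequality [12, 9], which Cape, Tang and Priebe [2] applied to static random graphs. The use of rescaled products of centred edge indicators as martingales comes from Janson's work on the increasing graph process [7].

### Standard tools

Besides Weyl's eigenvalue inequality, Doob's $L^q$ inequality and the multivariate central limit theorem, the proof of Theorem 1 uses three standard facts.

* **Hoeffding's inequality.** If independent centred variables $\xi_k$ take values in intervals of lengths $\ell_k$, then $\mathbb P(|\sum\xi_k|>y)\le2\exp(-2y^2/\sum\ell_k^2)$ for $y\ge0$.
* **Nets** [13, Lemmas 5.2 and 5.4]. There is a set $\mathcal N$ of at most $9^N$ unit vectors in $\mathbb R^N$ such that $\|W\|\le2\max_{x\in\mathcal N}|\langle x,Wx\rangle|$ for every symmetric $W$.
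* **Chentsov's criterion** [1, Theorem 13.5]. Suppose the finite-dimensional distributions of càdlàg processes $Z_N$ converge to those of a continuous process $Z$. Then $Z_N\Rightarrow Z$ in $D([0,T],\mathbb R)$, provided that for some $K$, all $N$ and all $t_1\le t_2\le t_3$,

$$
\mathbb E\bigl[(Z_N(t_2)-Z_N(t_1))^2(Z_N(t_3)-Z_N(t_2))^2\bigr]\le K^2(t_3-t_1)^2 .
$$

## 2. Proof of Theorem 1

### Step 1. A deterministic bound on the remainder

**Lemma 3.** *Let $W$ be a real symmetric matrix, $u$ a unit vector, and $\theta>0$. Put $w=\|W\|$, $S=\langle u,Wu\rangle$ and $V=|Wu|^2-S^2$. The largest eigenvalue $\mu$ of $A=\theta uu^{\mathsf T}+W$ satisfies*

$$
\Bigl|\mu-\theta-S-\frac V\theta\Bigr|\le\frac{10w^3}{\theta^2}.
$$

*Proof.* Put $d=\theta+S$, $r=\mu-d$ and $v=Wu-Su$. Then $v\perp u$, $|v|^2=V\le w^2$, and

$$
Au=du+v,\qquad(\mu-A)u=ru-v.
$$

Let $\mu=\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $A$, and let $c_j$ be the coordinates of $u$ in a corresponding orthonormal eigenbasis. Weyl's inequality gives $|\mu-\theta|\le w$ and $|\lambda_j|\le w$ for $j\ge2$. Since $|S|\le w$, we have $r\le2w$.

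For $k\ge0$,

$$
\langle A^ku,(\mu-A)u\rangle=\sum_{j\ge2}\lambda_j^k\,c_j^2(\mu-\lambda_j).
$$

The case $k=0$ says that the nonnegative weights $c_j^2(\mu-\lambda_j)$ sum to $r$. Hence $r\ge0$ and

$$
|\langle A^ku,\,ru-v\rangle|\le w^kr. \tag{3}
$$

For $k=1$ this reads $|dr-V|\le wr$, so $|\theta r-V|\le2wr$. It follows that

$$
\theta r\le V+2wr\le5w^2, \tag{4}
$$

and therefore $|r-V/\theta|\le2wr/\theta\le10w^3/\theta^2$. ∎

The lemma does not assume that $w$ is small, so no exceptional event is needed.

Apply it at each time $t$, with $u=N^{-1/2}(1,\dots,1)^{\mathsf T}$, $\theta=Np(t)$ and $w(t)=\|W(t)\|$. The two definitions of $S$ agree. Since $a_{ij}^2=a_{ij}$, we have $W_{ij}^2=p(1-p)+(1-2p)W_{ij}$. Expanding $|Wu|^2=N^{-1}\sum_i(\sum_jW_{ij})^2$ thus gives

$$
V=Np(1-p)+(1-2p)S-S^2+U,\qquad U:=\frac2N\sum_i\sum_{j<k}W_{ij}W_{ik}. \tag{5}
$$

As $p(t)$ is bounded below, Lemma 3 and (5) yield, for every realisation and every $t$,

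$$
|R|\le C\Bigl(\frac{|S|+S^2+|U|}{N}+\frac{w^3}{N^2}\Bigr). \tag{6}
$$

### Step 2. Reduction to time $T$

Subtracting from (1) its expectation shows that

$$
M(t)=e^{\gamma t}W(t)
$$

is a matrix-valued martingale. Distinct edges evolve independently given $\mathcal F_s$, so $M_{ij}M_{ik}$ is also a martingale when $j\ne k$.

Hence $e^{\gamma t}S(t)$ and $e^{2\gamma t}U(t)$ are martingales. By Jensen's inequality, $e^{\gamma t}w(t)=\|M(t)\|$ is a nonnegative submartingale. Doob's inequality gives

$$
\|Y^*\|_q\le2e^{2\gamma T}\|Y(T)\|_q\qquad\text{for }Y\in\{S,U,w\},\ q\ge2. \tag{7}
$$

### Step 3. Estimates at time $T$

For a unit vector $x$,

$$
\langle x,Wx\rangle=\sum_i x_i^2W_{ii}+2\sum_{i<j}x_ix_jW_{ij}.
$$

The squared coefficients sum to at most $2$, and each $W_{ij}$ lies in an interval of length $1$. Hoeffding's inequality gives $\mathbb P(|\langle x,W(T)x\rangle|>y)\le2e^{-y^2}$. Take $x=u$ for $S$, and a union bound over the net for $w$. For $y\ge0$ we get

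$$
\mathbb P(|S(T)|>y)\le2e^{-y^2},\qquad
\mathbb P\bigl(w(T)>4\sqrt N+2y\bigr)\le2\cdot9^Ne^{-(2\sqrt N+y)^2}\le2e^{-y^2}.
$$

Integrating these tails and using (7),

$$
\|S^*\|_q\le C\sqrt q,\qquad\|w^*\|_q\le C\sqrt{N+q}\qquad(q\ge2). \tag{8}
$$

Each summand of $U$ involves two distinct edges, $\{i,j\}$ and $\{i,k\}$. Their intersection is $\{i\}$, so different summands involve different pairs of edges. The summands are therefore orthogonal, and

$$
\mathbb EU(T)^2=\frac4{N^2}\,N\binom N2\,p(T)^2(1-p(T))^2\le N.
$$

By (7), $\|U^*\|_2\le C\sqrt N$. Inserting this and (8), with $q=2$ and $q=3$, into (6) proves

$$
\mathbb ER^*\le C/\sqrt N .
$$

Since $\mathbb ES(t)=0$, we conclude that

$$
(\mu_N-\mathbb E\mu_N-S)^*\le R^*+\mathbb ER^*\longrightarrow0\quad\text{in }L^1.
$$

The process $\mu_N-\mathbb E\mu_N$ is càdlàg, because $\mathbb E\mu_N(t)$ is a polynomial in $p(t)$. The uniform distance dominates the Skorokhod distance, so it remains only to show that $S\Rightarrow X$.

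### Step 4. The linear term

Consider the martingale

$$
Z_N(t)=e^{\gamma t}S(t)=\frac2N\sum_{i<j}M_{ij}(t)+\frac1N\sum_iM_{ii}(t),
$$

and put

$$
\tau(t)=2\,\mathbb EM_{11}(t)^2=2e^{2\gamma t}p(t)(1-p(t)).
$$

Because $M_{11}$ is a martingale, the continuous function $\tau$ is nondecreasing, and $2\,\mathbb E[M_{11}(s)M_{11}(t)]=\tau(s)$ for $s\le t$.

The diagonal part of $Z_N(t)$ has variance $O(1/N)$. The off-diagonal sum consists of $\binom N2$ i.i.d. bounded centred processes. By the multivariate central limit theorem, the finite-dimensional distributions of $Z_N$ converge to those of the continuous process $B(\tau(\cdot))$, where $B$ is a standard Brownian motion.

Each edge jumps at rate at most $\gamma$, so for $s\le t$,

$$
\operatorname{Var}(a_{ij}(t)\mid\mathcal F_s)\le\mathbb E\bigl[(a_{ij}(t)-a_{ij}(s))^2\mid\mathcal F_s\bigr]\le\gamma(t-s).
$$

The edges are conditionally independent, and their squared coefficients in $S$ sum to at most $2$. Hence, with $K=2\gamma e^{2\gamma T}$,

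$$
\mathbb E\bigl[(Z_N(t)-Z_N(s))^2\mid\mathcal F_s\bigr]=e^{2\gamma t}\operatorname{Var}(S(t)\mid\mathcal F_s)\le K(t-s).
$$

This bound is deterministic. Conditioning on $\mathcal F_{t_2}$ and applying it twice gives

$$
\mathbb E\bigl[(Z_N(t_2)-Z_N(t_1))^2(Z_N(t_3)-Z_N(t_2))^2\bigr]\le K^2(t_2-t_1)(t_3-t_2).
$$

By Chentsov's criterion, $Z_N\Rightarrow B(\tau(\cdot))$. Multiplication by $e^{-\gamma t}$ is continuous on $D([0,T],\mathbb R)$, so $S\Rightarrow X$, where

$$
X(t)=e^{-\gamma t}B(\tau(t)).
$$

For $s\le t$, its covariance is $e^{-\gamma(s+t)}\tau(s)=2p(s)(1-p(s))e^{-\gamma(t-s)}$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

### (a) The tail bound

We use one further standard result, the Hanson–Wright inequality [11, Theorem 1.1], in its integrated form. Let $\xi$ have independent centred coordinates bounded by $1$ in absolute value, and let $Q$ be a real matrix with zero diagonal. Then, with an absolute constant $C$,

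$$
\|\langle\xi,Q\xi\rangle\|_q\le C\bigl(\sqrt q\,\|Q\|_{\rm HS}+q\|Q\|\bigr),\qquad q\ge2,
$$

where $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm.

Take $\xi=(W_{ij}(T))_{i\le j}$. Let $Q_{fg}=1/N$ if $f$ and $g$ are distinct edges sharing a vertex, and $Q_{fg}=0$ otherwise. Then $U(T)=\langle\xi,Q\xi\rangle$ and $\|Q\|_{\rm HS}^2=N-1$. The matrix $Q$ is symmetric and nonnegative with row sums at most $2$, so $\|Q\|\le2$.

For $2\le q\le N$, the bounds (7) and (8) now give

$$
\|U^*\|_q+\|S^*\|_q+\|S^*\|_{2q}^2\le C\sqrt{qN},\qquad\|w^*\|_{3q}^3\le CN^{3/2}.
$$

By (6), $\|R^*\|_q\le C\sqrt{q/N}$. Markov's inequality gives $\mathbb P(R^*>e\|R^*\|_q)\le e^{-q}$, which proves (a).

### (b) The expectation

Fix $t$ and keep the notation from the proof of Lemma 3. Since $v\perp u$, we have $A^2u=d^2u+dv+Wv$. Also $\langle Wv,u\rangle=V$. So (3) with $k=2$ says

$$
\bigl|d(dr-V)+rV-\langle v,Wv\rangle\bigr|\le w^2r.
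$$

Substitute the identities

$$
\begin{aligned}
d(dr-V)&=\theta(\theta r-V)+\theta Sr+S(dr-V),\\
\langle v,Wv\rangle&=\langle u,W^3u\rangle-2S|Wu|^2+S^3 .
\end{aligned}
$$

Using $|dr-V|\le wr$, $V\le w^2$, $|S|\le w$, and then (4), we obtain

$$
\bigl|\theta(\theta r-V)-\langle u,W^3u\rangle\bigr|\le3w^2r+\theta|S|r+3|S|w^2\le\frac{15w^4}{\theta}+8|S|w^2. \tag{9}
$$

By (8) and the Cauchy–Schwarz inequality, the right side has expectation at most $CN$.

Next,

$$
\mathbb E\langle u,W^3u\rangle=\frac1N\sum_{i,j,k,l}\mathbb E[W_{ij}W_{jk}W_{kl}].
$$

A term vanishes unless its three edges coincide, which forces $k=i$ and $l=j$. Hence $|\mathbb E\langle u,W^3u\rangle|\le N$.

Taking expectations in (9) and dividing by $\theta^2$ gives $\mathbb Er=\mathbb EV/\theta+O(1/N)$. By (5) and (8),

$$
\frac{\mathbb EV}{\theta}=1-p(t)-\frac{\mathbb ES^2}{\theta}=1-p(t)+O(1/N).
$$

Both errors are uniform in $t\le T$. Since $\mathbb E\mu_N(t)=Np(t)+\mathbb Er$, this proves (b). ∎

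**Remark (graphs without loops).** If $a_{ii}\equiv0$, set $W_{ii}\equiv0$ and apply Lemma 3 to $A+pI=Np\,uu^{\mathsf T}+W$. The term $Np(1-p)$ in (5) becomes $(N-1)p(1-p)$, which adds a deterministic error $O(1/N)$. The other estimates hold with the diagonal terms omitted. Both theorems therefore remain true, with $(N-1)p(t)$ in place of $Np(t)$ in (2) and in Theorem 2(b).

## References

1. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
2. J. Cape, M. Tang and C. E. Priebe, The Kato–Temple inequality and eigenvalue concentration with applications to graph inference, *Electron. J. Stat.* 11 (2017), 3954–3978.
3. L. Erdős, A. Knowles, H.-T. Yau and J. Yin, Spectral statistics of Erdős–Rényi graphs I: Local semicircle law, *Ann. Probab.* 41 (2013), 2279–2375.
4. Z. Füredi and J. Komlós, The eigenvalues of random symmetric matrices, *Combinatorica* 1 (1981), 233–241.
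5. R. S. Hazra, N. Kriukov and M. Mandjes, Functional central limit theorem for the principal eigenvalue of dynamic Erdős–Rényi random graphs, *Ann. Appl. Probab.* 36 (2026), 2468–2498; arXiv:2407.02686.
6. R. S. Hazra, N. Kriukov and M. Mandjes, Functional central limit theorem for the simultaneous subgraph count of dynamic Erdős–Rényi random graphs, *Electron. J. Probab.* 30 (2025), article 182.
7. S. Janson, Orthogonal decompositions and functional limit theorems for random graph statistics, *Mem. Amer. Math. Soc.* 111 (1994), no. 534.
8. S. Janson, The first eigenvalue of random graphs, *Combin. Probab. Comput.* 14 (2005), 815–828.
9. T. Kato, On the upper and lower bounds of eigenvalues, *J. Phys. Soc. Japan* 4 (1949), 334–339.
10. M. Mandjes, N. Starreveld, R. Bekker and P. Spreij, Dynamic Erdős–Rényi graphs, in *Computing and Software Science*, Lecture Notes in Comput. Sci. 10000, Springer, 2019, 123–140.
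11. M. Rudelson and R. Vershynin, Hanson–Wright inequality and sub-gaussian concentration, *Electron. Commun. Probab.* 18 (2013), no. 82.
12. G. Temple, The theory of Rayleigh's principle as applied to continuous systems, *Proc. Roy. Soc. London Ser. A* 119 (1928), 276–293.
13. R. Vershynin, Introduction to the non-asymptotic analysis of random matrices, in *Compressed Sensing: Theory and Applications*, Cambridge Univ. Press, 2012, 210–268.
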